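# Band-gap reduction by atomic clustering in III-V alloys: bounds to all orders in the disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation inequalities are used to determine how short-range order moves the band edges of an infinite pseudobinary alloy. For bands with unfrustrated hopping we prove that clustering narrows the gap at every composition and every disorder strength. For equiatomic alloys with attractive pair interactions we bound the shift from both sides by the Warren-Cowley parameters alone. The bounds merge at weak disorder, where they show that clustering can multiply the optical bowing by an arbitrarily large factor. For a general pseudopotential band structure we find, to second order, a condition on masses and band offsets under which arbitrarily small Warren-Cowley parameters make an indirect alloy direct. Al$_{0.5}$Ga$_{0.5}$As meets it by more than a factor of four.

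---

The cations of an $A_{1-x}B_xC$ semiconductor alloy are seldom placed independently on their fcc sublattice. Let $\sigma_i=+1$ if site $i$ holds $A$ and $\sigma_i=-1$ if it holds $B$. At $x=\frac12$ the short-range order (SRO) is described by

$$C_{ij}=\langle\sigma_i\sigma_j\rangle , \tag{1}$$

whose average over the $n$-th neighbor shell is the Warren-Cowley parameter $\alpha_n$. Mäder and Zunger [1] studied 16-atom cells representing $\alpha_1=\frac16$ with all further shells random. They found that this clustering lowers the direct gaps of three III-V alloys by about 100 meV and makes Al$_{0.5}$Ga$_{0.5}$As direct. Calculations on cells of about 1000 atoms followed [2,3], and a dependence of the gap on SRO has now been measured in GeSn [4].

These studies treat particular materials at particular degrees of order, and the opposite sign has also been reported [5]. Analytical work has used second-order perturbation theory [6] or coherent-potential approximations [7], without error bounds. The second-order shift has been justified in the limit of vanishing disorder for certain random potentials [8]. We know of no earlier proof that clustering narrows an alloy gap at finite disorder, and of no two-sided bound on the effect.

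In this Letter we supply both for infinite alloys. We find that (i) clustering lowers the band edge to all orders in the disorder, provided the hopping is unfrustrated; (ii) the pair correlations control the size of the shift, and its enhancement over the random alloy has no upper limit; and (iii) the indirect-to-direct crossover does not require large Warren-Cowley parameters. We also discuss why carriers accumulate on pure clusters.

An infinite alloy contains arbitrarily large pure regions, so the strict bottom of its spectrum is insensitive to SRO [9]. Reference [1] defines the edge by averaging over a peak in the spectral density $A(E)$ of a zincblende state $u$. We use the same normalized, configuration-averaged density, with a Boltzmann weight:

$$Z(\beta)=\int e^{-\beta E}A(E)\,dE,\qquad E(T)=-T\ln Z(\beta),\qquad \beta=1/T. \tag{2}$$

Here $T$ is an electronic temperature in energy units, and the atoms are frozen. We show below that $E(T)$ reproduces the peak position at weak disorder. Hole energies are counted downward, so the gap is the sum of the electron and hole edges.

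Our basic example is the one-band Hamiltonian

$$H=H_0-\delta\sum_i\sigma_i|i\rangle\langle i|,\qquad \varepsilon(\mathbf q)=\sum_{\mathbf R}t(\mathbf R)\,(1-\cos\mathbf q\cdot\mathbf R), \tag{3}$$

where $\varepsilon$ is the dispersion of $H_0$, $2\delta$ is the band offset, and $u$ is the $\mathbf q=0$ state. The hopping $t(\mathbf R)\ge0$ has cubic symmetry and any finite range, and it connects the lattice. The shift below the virtual-crystal edge is $\Delta=-E(T)$.

We call an alloy *attractive* if it is the infinite-volume limit, with free boundaries, of the weights $\exp(\sum_{i<j}J_{ij}\sigma_i\sigma_j+b\sum_i\sigma_i)$, with finite-range $J_{ij}\ge0$ and all sites equivalent. We use three known properties of these measures.

* Increasing functions of $\sigma$ are positively correlated [10].
* At $x=\frac12$ (that is, $b=0$) odd moments vanish. Even moments are nonnegative, are nondecreasing in each $J_{ij}$, and obey [11]
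$$\langle\sigma_{i_1}\cdots\sigma_{i_{2p}}\rangle\ge C_{i_1i_2}\cdots C_{i_{2p-1}i_{2p}}, \tag{4}$$
with repeated sites allowed.
* At $x=\frac12$, for fields $h_i\ge0$ of finite support, let $\Phi(h)=\ln\langle e^{\sum h_i\sigma_i}\rangle$ and $\rho_j=\partial\Phi/\partial h_j$. Then [11,12]
$$0\le\rho_j\le1,\qquad 0\le\partial\rho_j/\partial h_i\le C_{ij}. \tag{5}$$

The SRO assumed in Ref. [1] is realized exactly in this class. The four sites of a conventional cubic cell are mutual nearest neighbors, and these tetrahedra partition the lattice. Couple sites by $J$ within each tetrahedron only. As $J$ grows from 0 to $\infty$, their correlation $\gamma$ grows from 0 to 1. This *tetrahedron alloy* has $\alpha_1=\gamma/4$ and $\alpha_n=0$ for $n\ge2$. No larger $\alpha_1$ is compatible with random further shells, because the structure factor $S(\mathbf q)\ge0$, the Fourier transform of the site-averaged $C$, equals $1-4\alpha_1$ at $X$.

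We first settle the sign of the effect. Of two alloys with the same composition, call the second *more clustered* if every finite set of sites is at least as likely to be pure $A$, and at least as likely to be pure $B$, as in the first. Write $\xi_i=(1+\sigma_i)/2$.

**Theorem 1.** *Let $H=H_B-\sum_i\xi_iV_i$, where $H_B$ and $\sum_iV_i$ have bounded absolute row sums. Suppose that in some localized basis $H_B$ has nonpositive off-diagonal elements, while the $V_i$ and $u$ have nonnegative elements. Then at every $T>0$:*

*(a) Making the alloy more clustered cannot raise $E(T)$. For Eq. (3) it lowers $E(T)$ strictly if any $\alpha_n$ increases.*

*(b) At any composition, the edge of an attractive alloy lies at or below that of the random alloy.*

*(c) At $x=\frac12$ the edge is nonincreasing in the couplings $J_{ij}$. For Eq. (3) and the tetrahedron alloy it falls strictly over the whole range $0\le\alpha_1\le\frac14$.*

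*Proof.* Choose $E_0$ so that $E_0-H_B$ has nonnegative elements, and expand

$$e^{-\beta H}=e^{-\beta E_0}\sum_{p\ge0}\frac{\beta^p}{p!}\Big(E_0-H_B+\sum_i\xi_iV_i\Big)^p .$$

Since $\xi_i^2=\xi_i$, each averaged matrix element has the form $\sum_Y a_YP(Y)$. Here $P(Y)$ is the probability that the finite set $Y$ is pure $A$, and the coefficients $a_Y\ge0$ do not depend on the statistics. The quantity $Z$ is a nonnegative combination of these elements. For Eq. (3) every pair $Y$ enters with a positive coefficient, because some hopping path visits both its sites. This proves (a).

Positive correlation gives $P(Y)\ge(1-x)^{|Y|}$, and similarly for $B$, which proves (b). Part (c) follows from $P(Y)=2^{-|Y|}\sum_{Y'\subseteq Y}\langle\prod_{i\in Y'}\sigma_i\rangle$ and the monotonicity of the moments. ∎

The theorem allows several orbitals per cell and arbitrary bounded confining potentials. It applies separately to electrons and holes, even if they prefer different cations. If they prefer the same cation, it also applies to the electron-hole pair with any bounded interaction diagonal in position. With $u=\sum_i|i,i\rangle$, $A(E)$ is then the excitonic absorption line shape.

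The sign condition on the hopping cannot be dropped. For Eq. (3) at $x=\frac12$, the first three moments of $A$ are $0$, $\delta^2$ and $\delta^2\sum_{\mathbf R}t(\mathbf R)[1-C(\mathbf R)]$. If some $t(\mathbf R)<0$, attraction within disjoint pairs at that separation increases the third moment. It therefore *raises* $E(T)$ at high $T$.

We turn to the size of the shift. Let $G_\mu=(H_0+\mu)^{-1}$ and $\chi=\sum_jC_{ij}\le\infty$, and let $\int d\mathbf q$ denote the zone average. Define

$$K(\mu)=\int\frac{S(\mathbf q)\,d\mathbf q}{\varepsilon(\mathbf q)+\mu}=\sum_jG_\mu(i,j)\,C_{ij}, \tag{6}$$

and let $\lambda$ be the unique positive root of $\lambda=\delta^2K(\lambda)$. Finally, let $g(N)$ be the supremum of $\sum_jG_0(0,j)\rho_j$ over all $\rho$ with $0\le\rho_j\le1$ and $\sum_j\rho_j\le N$.

**Theorem 2.** *Consider Eq. (3) at $x=\frac12$, in a translation-invariant attractive alloy or in the tetrahedron alloy. For all $\delta>0$ and $T>0$,*

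$$\Delta\ \ge\ \max\{\lambda+T\ln w,\ \ T\ln\cosh\beta\lambda\},\qquad w=\frac1{1+\delta^2|K'(\lambda)|}\ge\frac12 . \tag{7}$$

*For any $\mu\ge0$ put $\kappa=\delta\min\{\beta\delta K(\mu),\,g(\beta\delta\chi)\}$. If $\kappa<1$, then*

$$\Delta\ \le\ \frac{\delta^2K(\mu)}{1-\kappa}+\mu\kappa . \tag{8}$$

The root $\lambda$ is the familiar Brillouin-Wigner estimate. The theorem bounds the combined effect of all the higher orders and many-site correlations that this estimate omits.

*Proof.* For all sites $i$ and $l$,

$$\sum_je^{-sH_0}(i,j)\,C_{ij}=\int S\,e^{-s\varepsilon}d\mathbf q\equiv k(s),\qquad \sum_jG_\mu(l,j)\,C_{ji}\le K(\mu). \tag{9}$$

With translation invariance, both statements follow by Fourier transformation and $S\ge0$. In the tetrahedron alloy the identity follows from cubic symmetry, and the inequality is an equality at $l=i$. At another corner $l$ of the same tetrahedron the sum is smaller by $(1-\gamma)[G_\mu(i,i)-G_\mu(i,l)]\ge0$. For $l$ outside the tetrahedron the inequality follows from the maximum principle.

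Let $r_s$ be the random walk with jump rates $t(\mathbf R)$, and let $\mathsf E$ denote its expectation. Let $h_i(s)$ be $\delta$ times the time it has spent at $i$ up to time $s$. The Feynman-Kac formula gives

$$Z(\beta)=\mathsf E\Big\langle\exp\Big(\delta\int_0^\beta\sigma_{r_s}ds\Big)\Big\rangle=\mathsf E\,e^{\Phi(h(\beta))}. \tag{10}$$

*Lower bound.* Expand the exponential in time-ordered products and apply Eq. (4) to consecutive pairs. Then use the Markov property and Eq. (9), starting from the last pair. The result is

$$Z\ge\sum_{p\ge0}\delta^{2p}\int_{0<s_1<\dots<s_{2p}<\beta}k(s_2-s_1)\cdots k(s_{2p}-s_{2p-1})\,d^{2p}s .$$

The right side is the Dyson series of $\langle0|e^{-\beta H_F}|0\rangle$. Here $H_F$ describes a level $|0\rangle$ at zero energy, coupled with amplitude $-\delta$ to a continuum with energies $\varepsilon(\mathbf q)$ and measure $S\,d\mathbf q$.

The vector with component 1 on $|0\rangle$ and $\delta/(\varepsilon+\lambda)$ on the continuum is an eigenvector with energy $-\lambda$. After normalization, its weight on $|0\rangle$ is $w$. Hence $Z\ge we^{\beta\lambda}$.

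Since $|K'(\lambda)|\le K(\lambda)/\lambda$, we have $w\ge\frac12$. The spectral measure of $|0\rangle$ has mean zero. If mass $\frac12$ is removed at $-\lambda$, the remaining half therefore has mean $+\lambda$, and Jensen's inequality gives $Z\ge\cosh\beta\lambda$.

*Upper bound.* Along the walk, $h\ge0$ and $\sum_ih_i\le\beta\delta$. Integrating Eq. (5) from $\rho(0)=0$ gives $\rho_j\le\sum_iC_{ji}h_i$. Thus $\sum_j\rho_j\le\beta\delta\chi$, and Eq. (9) gives $G_\mu\rho\le\beta\delta K(\mu)$. Since $0\le G_\mu\le G_0$ elementwise, $\delta\,G_\mu\rho\le\kappa$ at every site.

Let $Q$ be the operator $Q\phi=\delta\,G_\mu(\rho\phi)$. It preserves positivity and has norm at most $\kappa$ on bounded functions. As in Khas'minskii's lemma [13], the function $f=\sum_{p\ge0}Q^p1$ satisfies $1\le f\le(1-\kappa)^{-1}$. From $f=1+Qf$ and $H_01=0$ we obtain

$$(-H_0+\delta\rho)f=\mu(f-1)\le\mu\kappa f. \tag{11}$$

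The function $f$ depends on the history of the walk through $h$. Its series may be differentiated term by term, since the differentiated series converges uniformly. This gives

$$\frac{\partial f}{\partial h_i}=\sum_{p\ge0}Q^p\phi_i,\qquad \phi_i=\delta\,G_\mu\Big(\frac{\partial\rho}{\partial h_i}f\Big).$$

Equations (5) and (9) bound $\phi_i$ by the constant $\delta K(\mu)/(1-\kappa)$. Therefore

$$\frac{\partial f}{\partial h_i}\le\frac{\delta K(\mu)}{1-\kappa}\,f. \tag{12}$$

The pair $(r_s,h(s))$ is a Markov process whose generator at $(i,h)$ is $-H_0+\delta\,\partial/\partial h_i$. Apply it to $F(i,h)=e^{\Phi(h)}f(i)$, which is bounded for $s\le\beta$. By Eqs. (11) and (12),

$$\Big(-H_0+\delta\frac{\partial}{\partial h_i}\Big)F=e^{\Phi}\Big[(-H_0+\delta\rho)f+\delta\frac{\partial f}{\partial h_i}\Big](i)\le\Lambda F,$$

where $\Lambda$ is the right side of Eq. (8). Hence $e^{-\Lambda s}F(r_s,h(s))$ is a supermartingale. It starts at 1, and $F\ge e^\Phi$. Equation (10) now gives $Z\le e^{\beta\Lambda}$. ∎

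We draw five conclusions from Theorem 2; Table I collects the resulting numbers. We use the standard fact that $G_0(0,\mathbf R)$ lies between two positive multiples of $1/(1+|\mathbf R|)$ [14].

(i) *The energy scale is always $\lambda$.* Taking $T=2\lambda$ and $\mu=\lambda$ gives $\kappa\le\frac12$, so

$$0.24\,\lambda\le\Delta\le2.5\,\lambda\qquad(T=2\lambda). \tag{13}$$

This holds for every offset, bandwidth and correlation length. By Markov's inequality, the spectral weight lying more than $E$ below the virtual-crystal edge is at most $e^{5/4-E/2\lambda}$.

(ii) *The bounds merge at weak disorder.* Fix an alloy with $\chi<\infty$, measure energies in units of the bandwidth, and let $\delta\to0$. Then $\lambda/\delta^2\to K(0)$. Also $|K'(\lambda)|=O(\lambda^{-1/2})$, so $\ln w=O(\delta)$. Since $g(N)=O(1+N^{2/3})$, Eqs. (7) and (8) with $\mu=0$ give

$$\Delta=\delta^2K(0)\,[1+o(1)]\qquad\text{for }\ \delta^{5/2}\ll T\ll\delta. \tag{14}$$

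Applying this at $\beta=1/\delta^2$ and $2/\delta^2$ shows that the variance of $e^{-E/\delta^2}$ under $A$ tends to zero. Thus $A$ concentrates at $-\delta^2K(0)$, and $E(T)$ is the peak position. The scale $T\sim\delta^2$ is the one treated in Ref. [8].

Equation (14) extends to much lower $T$, and the exponent $\frac52$ is optimal. To see this, follow Lifshitz [9] and take a pure $A$ ball of $N=O(\delta^{-3/2})$ sites, with confinement energy at most $\delta/2$. Its probability is at least $2^{-N}$, so $\Delta\ge\delta/2-NT\ln2$. This is of order $\delta$ when $T\ll\delta^{5/2}$.

(iii) *First-shell clustering has a ceiling.* For the tetrahedron alloy, Eq. (14) gives

$$\Delta/\Delta_{\rm random}\to1+12\,p_1\alpha_1,\qquad p_1=G_0(0,\mathbf R_1)/G_0(0,0)\in(0,1), \tag{15}$$

where $\mathbf R_1$ is a nearest-neighbor vector. At $\alpha_1=\frac16$ the ratio lies between 1 and 3 for every band of the form (3). The three bowing ratios implied by Ref. [1], namely 2.8, 2.3 and 1.7, lie in this interval. The largest extra shift occurs at $\alpha_1=\frac14$ and is $\frac32$ times that at $\frac16$. For nearest-neighbor hopping $t$, Watson's integral [14] gives $12t\,G_0(0,0)=1.3447$ and $12t\,G_0(0,\mathbf R_1)=0.3447$, so $p_1=0.256$.

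(iv) *Equilibrium clustering has no ceiling.* Let $J$ couple all nearest neighbors, and let it increase to the value $J_c$ at which $\chi$ diverges. Then $K(0)\to\infty$.

Suppose otherwise. Then $\sum_{\mathbf R\neq0}C(\mathbf R)/|\mathbf R|$ stays bounded. Since $C$ increases with $J$, the sum of $C$ over the sites at some fixed graph distance stays below a constant $\theta<1$. Simon's inequality [15] states that $C_{0l}\le\sum_jC_{0j}C_{jl}$ when $j$ runs over a set separating $0$ from $l$. It gives $\chi\le N+\theta\chi$, where $N$ counts the sites within that distance. Thus $\chi$ would stay bounded, a contradiction.

The bowing enhancement in Eq. (14) is therefore unbounded within the single-phase region. At $J_c$ itself the second-order shift is infinite, but Eq. (13) still holds. If one assumes the usual critical form $C\asymp R^{-1-\eta}$ with $0\le\eta<1$, then $K(\mu)\asymp\mu^{-(1-\eta)/2}$. The shift in Eq. (13) then scales as $\delta^{4/(3-\eta)}$ instead of $\delta^2$.

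(v) *A positive $\alpha_1$ alone does not fix the sign.* Give the site $\frac a2(n_1,n_2,n_3)$ the layer index $n_1+n_2+2n_3$, and alternate four $A$ layers with four $B$ layers. The twelve neighbors lie at layer offsets $0,0,\pm1,\pm1,\pm2,\pm3,\pm3$. Layers four apart carry opposite $\sigma$, so the neighbors of every site sum to $2\sigma_i$. Hence $\alpha_1=\frac16$.

For nearest-neighbor hopping, $H_0\sigma=10t\,\sigma$, and the vectors $1$ and $\sigma$ span an invariant subspace of $H$. It follows that $\Delta\le\sqrt{25t^2+\delta^2}-5t\le\delta^2/10t$. This is less than the random-alloy value $1.3447\,\delta^2/12t$ of Eq. (14).

**Table I.** Edge shift relative to the random alloy at $x=\frac12$, for nearest-neighbor hopping, in the limit of Eq. (14).

| State of order | $\alpha_1$ | Further shells | $\Delta/\Delta_{\rm random}$ |
|---|---|---|---|
| [112] superlattice | 1/6 | ordered | 0.89 |
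| Random | 0 | 0 | 1 |
| Tetrahedron alloy | 1/6 | 0 | 1.51 |
| Tetrahedron alloy, maximal | 1/4 | 0 | 1.77 |
| Equilibrium, $J\to J_c$ | $>0$ | $>0$ | unbounded |

Conclusions (iii) and (iv) show that the range of the correlations matters as well as their strength. To vary the two independently, cut space by isotropic Poisson planes, such that a segment of length $R$ is uncut with probability $e^{-R/L}$ [16]. Give each resulting cell an independent random sign. Let each site, independently, take the sign of its cell with probability $(1+\sqrt c)/2$. This *cell alloy* has $C(\mathbf R)=c\,e^{-R/L}$ for $\mathbf R\ne0$, so every $\alpha_n<c$. Its structure factor is

$$S(\mathbf q)=1-c+\frac c\Omega\sum_{\mathbf G}\frac{8\pi L^3}{(1+L^2|\mathbf q+\mathbf G|^2)^2}, \tag{16}$$

where $\Omega$ is the primitive cell volume and $\mathbf G$ runs over reciprocal lattice vectors.

For the crossover we drop the sign condition and keep all bands and intervalley couplings, at the cost of working to second order. Consider the pseudopotential Hamiltonian

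$$H=H_{\rm VC}+\delta^2W+\delta V,\qquad V=\sum_i\sigma_i\,v(\mathbf r-\mathbf R_i).$$

The virtual-crystal potential and $W$ are bounded and have zincblende symmetry, and $v$ is bounded with finite range. Suppose the conduction bands of $H_{\rm VC}$ begin at energy 0, above a gap. Suppose they reach 0 only at $\Gamma$ and $X$, in simple minima with positive masses. The term $\delta^2W$ sets the $\Gamma$-$X$ separation, which is thus counted as being of the same order as the bowing.

As in Ref. [1], define the edge $E_\nu$ of valley $\nu$ as the centroid of $A(E)$ in a window about the peak. We take a smooth window, extract the coefficient of $\delta^2$, and then let the window shrink. Let $\delta_\nu=\delta|\langle u_\nu|v|u_\nu\rangle|$ be half the valley offset, with Bloch states normalized in a primitive cell. Let $\bar m_\nu$ be the angular average of the directional mass $m_\nu(\hat{\mathbf q})$.

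**Theorem 3.** *In the cell alloy let $c\to0$ and $L\to\infty$ with $cL^2=\ell^2$ fixed. To second order in $\delta$,*

$$E_\nu-E_\nu^{\rm random}\to-\,2\bar m_\nu\delta_\nu^2\ell^2/\hbar^2 . \tag{17}$$

*In this limit an indirect alloy becomes direct for large enough $\ell$ if and only if*

$$\bar m_\Gamma\,\delta_\Gamma^2>\bar m_X\,\delta_X^2. \tag{18}$$

*When Eq. (18) holds, the crossover can be achieved with all Warren-Cowley parameters arbitrarily small.*

*Proof.* In the inner product averaged over configurations and over one cell, $V$ is bounded and $\langle u|V|u\rangle=0$. Expand $e^{isH}$ by Duhamel's formula and take the Fourier transform. For smooth $\varphi$ of compact support this gives

$$\int\varphi A\,dE=\varphi(0)+\delta^2\varphi'(0)\langle u|W|u\rangle+\delta^2\!\int\frac{\varphi(E)-\varphi(0)-E\varphi'(0)}{E^2}\,dN(E)+O(\delta^3),$$

where $dN$ is the spectral measure of $Vu$ under $H_{\rm VC}$. Let $\omega$ be the window, with $0\le\omega\le1$ and $\omega=1$ near zero. The choices $\varphi=E\omega$ and $\varphi=\omega$ give the centroid

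$$\delta^2\langle u|W|u\rangle-\delta^2\int\frac{1-\omega}{E}\,dN+O(\delta^3).$$

Expanding $Vu$ in Bloch states and shrinking the window yields the standard second-order expression [6],

$$E_\nu=\delta^2\langle u_\nu|W|u_\nu\rangle-\int S\,\mathcal K_\nu\,d\mathbf q,\qquad \mathcal K_\nu(\mathbf q)=\delta^2\sum_n\frac{|\langle n,\mathbf k_\nu+\mathbf q|v|u_\nu\rangle|^2}{E_n(\mathbf k_\nu+\mathbf q)} .$$

The last step is justified by dominated convergence. The sum of the numerators is bounded in $\mathbf q$, so the only singularities are integrable inverse squares, at $\mathbf q=0$ and at the intervalley vectors. Near zero,

$$\mathcal K_\nu=\frac{2m_\nu(\hat{\mathbf q})\,\delta_\nu^2}{\hbar^2q^2}+o(q^{-2}).$$

Now insert Eq. (16). The term $1-c$ reproduces the random alloy as $c\to0$. The terms with $\mathbf G\neq0$ total $O(c/L)$ throughout the zone. So does the $\mathbf G=0$ term outside any fixed neighborhood of zero. Their contributions therefore vanish. In what remains, substitute $\mathbf q=\mathbf p/L$ and use

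$$\int\frac{d^3p}{(2\pi)^3}\,\frac{8\pi}{p^2(1+p^2)^2}=1 .$$

This gives Eq. (17). Subtracting the two valleys gives Eq. (18). ∎

For Al$_{0.5}$Ga$_{0.5}$As, the tabulated offsets and averaged masses of the binaries [17] are $\delta_\Gamma=0.525$ eV, $\delta_X=0.136$ eV, $m_\Gamma=0.1085$, $m_l=1.135$ and $m_t=0.225$, with masses in free-electron units. Then $\bar m_X=m_t\,e^{-1}\operatorname{artanh}e=0.364$, where $e^2=1-m_t/m_l$. The left side of Eq. (18) is 4.5 times the right side.

The crossover can also be proved at these finite offsets if each valley is described by its own one-band model, so that intervalley scattering is neglected. Take 300 K, $c=\frac16$ and $L=6$ nm, a much longer range than in Ref. [1]. For $\Gamma$ use nearest-neighbor hopping with $ta^2=D=\hbar^2/2m_\Gamma=35.1$ eV Å$^2$ and $a=5.66$ Å. For $X$ use any nonnegative hopping.

* *$\Gamma$ edge, random alloy.* Here $\beta\delta\chi=20.3$. The maximum principle gives $g(N)\le G_0(0,0)+(N-1)G_0(0,\mathbf R_1)$, so $\kappa<0.32$. Equation (8) with $\mu=0$ gives $\Delta<42$ meV.

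* *$\Gamma$ edge, cell alloy.* Equation (7) needs only translation invariance, vanishing odd moments and Eq. (4). To check Eq. (4), note that the moment is nonnegative for any given planes. If no plane separates any of the pairs, it is at least $c^{\,p'}$, where $p'$ counts the pairs of distinct sites. That event has probability at least $\prod e^{-R/L}$, the product running over the pair separations. Next, $\varepsilon\le Dq^2$ and Eq. (16) give $K(\mu)\ge c\,(\sqrt\mu+\sqrt D/L)^{-2}$. Hence $\sqrt\lambda\,(\sqrt\lambda+\sqrt D/L)\ge\delta_\Gamma\sqrt c$, so $\lambda>173$ meV and $\Delta\ge\lambda-T\ln2>155$ meV.

* *$X$ edge.* Given the cell signs the sites are independent, and $\langle e^{h\sigma}\rangle\le e^{\sqrt c\,h}\cosh h$ for $h\ge0$. By Eq. (10), clustering lowers this edge by at most $\delta_X\sqrt c<56$ meV.

In this model the $\Gamma$ conduction edge alone falls by more than 113 meV, to all orders, with every $\alpha_n<\frac16$. It gains more than 57 meV on $X$. This exceeds the 50 meV separation found for the random alloy in Ref. [1].

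The proofs also bear on the mechanism. The expansion used for Theorem 1 shows that the thermal carrier density $e^{-\beta H}(i,i)$ is an increasing function of $\sigma$. In an attractive alloy, positive correlation persists after conditioning on finitely many sites [10]. The mean density on a given cation tetrahedron, conditioned on its occupation, therefore cannot decrease when a $B$ is replaced by an $A$. It is largest on the pure cluster, as observed in Ref. [1].

This accumulation does not require the carrier to be trapped. The function $\rho_j$ is the mean excess of $A$ atoms around the path of the carrier. At $\mu=0$, Eq. (11) provides a positive zero-energy solution in the well $-\delta\rho$, so this well has no bound state. Yet it produces the whole shift in Eq. (14).

In summary, clustering narrows the gap of an infinite alloy at any disorder strength when the hopping is unfrustrated. For one band in an attractive equiatomic alloy, the pair correlations bound the shift from both sides. The all-order results do not cover lattice relaxation or spin-orbit mixing of the valence bands, and the result for general band structures is of second order, so precise values for real materials still require atomistic calculations. Equations (15) and (17) indicate that such calculations, and experiments, should vary the range of the clustering as well as $\alpha_1$.

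---

[1] K. A. Mäder and A. Zunger, Appl. Phys. Lett. **64**, 2882 (1994).

[2] K. A. Mäder and A. Zunger, Phys. Rev. B **51**, 10462 (1995).

[3] L. Bellaiche and A. Zunger, Phys. Rev. B **57**, 4425 (1998).

[4] A. Attiaoui *et al.*, arXiv:2603.27876 (2026).

[5] Y. Fu, K. A. Chao, and R. Osório, Phys. Rev. B **40**, 6417 (1989), as discussed in Ref. [1].

[6] A. Baldereschi and K. Maschke, Solid State Commun. **16**, 99 (1975). For the analogous shift caused by spin correlations, see F. Rys, J. S. Helman, and W. Baltensperger, Phys. Kondens. Mater. **6**, 105 (1967).

[7] R. Zimmermann and C. Schindler, arXiv:0904.3972 (2009).

[8] G. Bal, arXiv:0809.1045 (2008); Y. Gu and G. Bal, arXiv:1304.5005 (2013).

[9] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).

[10] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971). Our relation "more clustered" is the concordance order; see A. Müller and D. Stoyan, *Comparison Methods for Stochastic Models and Risks* (Wiley, 2002).

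[11] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, *ibid.* **9**, 466 (1968).

[12] R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[13] R. Z. Khas'minskii, Theory Probab. Appl. **4**, 309 (1959).

[14] F. Spitzer, *Principles of Random Walk* (Springer, 1976); G. N. Watson, Q. J. Math. **10**, 266 (1939).

[15] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

[16] P. Switzer, Ann. Math. Stat. **36**, 1859 (1965), gives the planar version of this construction.

[17] I. Vurgaftman, J. R. Meyer, and L. R. Ram-Mohan, J. Appl. Phys. **89**, 5815 (2001).
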